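# The prime 2 and the fields of values of irreducible characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hung, Navarro and Tiep conjectured that $[\mathbb Q_{2^a}(\chi):\mathbb Q(\chi)]$ divides $\chi(1)$ whenever $\chi$ is an irreducible character whose conductor has $2$-part $2^a$. We prove this for all finite groups, unless $a=3$ and $\chi(1)\equiv2\pmod 4$. This classifies the fields of values of the irreducible characters whose degree has any prescribed $2$-part other than $2$. We reduce the remaining case to an inspection, not carried out here, of finitely many character tables.

## 1. Introduction

The power of $2$ in the degree of an irreducible character limits the irrationalities that the character can have. Isaacs, Liebeck, Navarro and Tiep [ILNT] found the first instance of this, and Navarro and Tiep [NT] went on to determine all the fields of values that occur in odd degree.

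Write $\mathbb Q_n=\mathbb Q(e^{2\pi i/n})$. Let $c(\mathbb F)$ be the conductor of an abelian number field $\mathbb F$, and call $\operatorname{lev}(\chi)=\nu_2(c(\mathbb Q(\chi)))$ the *level* of a character $\chi$. For characters of arbitrary degree, Hung, Navarro and Tiep proposed the following. It is the case $p=2$ of [HNT, Conjecture B], and we consider no other prime.

**CONJECTURE A.** *If $\chi$ is an irreducible character of level $a$ of a finite group, then $[\mathbb Q_{2^a}(\chi):\mathbb Q(\chi)]$ divides $\chi(1)$.*

This is known for solvable groups [Cr] and for characters of odd degree [NT]. In [HNT] it is proved for the alternating, general linear and general unitary groups, and for some special linear and unitary groups. See [Hu] for a survey, and [ZL] for a refinement in the solvable case. Our main result applies to every finite group. It depends on the classification of finite simple groups.

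**THEOREM B.** *Let $\chi$ be an irreducible character of level $a$ of a finite group. Then $[\mathbb Q_{2^a}(\chi):\mathbb Q(\chi)]$ divides $\chi(1)$, except possibly when*
$$a=3,\qquad \mathbb Q(\chi)\cap\mathbb Q_8=\mathbb Q,\qquad \chi(1)\equiv 2\pmod 4. \tag{$*$}$$

Together with the constructions in [HNT], this gives the conjectured classification for every $2$-part of the degree but one. Only the case $b=0$ below was known.

**THEOREM C.** *Let $b\ge0$ be an integer with $b\ne1$, let $\mathbb F$ be an abelian number field, and put $a=\nu_2(c(\mathbb F))$. Then $\mathbb F=\mathbb Q(\chi)$ for an irreducible character $\chi$ of some finite group with $\nu_2(\chi(1))=b$ if and only if $[\mathbb F\mathbb Q_{2^a}:\mathbb F]\le 2^b$. The same holds for $b=1$, provided that $a\neq3$ or $\mathbb F\cap\mathbb Q_8\ne\mathbb Q$.*

The proof starts with a reduction that requires no auxiliary inductive condition.

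**THEOREM D.** *Suppose that Conjecture A fails for a character of level $a$. Then it fails for a faithful character $\chi$, of level at least $a$, of a group $G=N\langle g\rangle$, where $N\trianglelefteq G$ is quasi-simple, $g$ is a $2$-element, and $\chi_N$ is irreducible.*

Most of the work concerns groups of Lie type, where the difficulty lies in the values of $\chi$ outside $N$.

**THEOREM E.** *Let $N\trianglelefteq G$ be quasi-simple, and let $\chi\in\operatorname{Irr}(G)$ restrict irreducibly to $N$. Suppose that $N\not\cong F_4(2)$ is a quotient of $\mathbf H^F$, where $\mathbf H$ is a simple simply connected algebraic group and $F$ is a Frobenius endomorphism. Then Conjecture A holds for $\chi$.*

What is left of the conjecture is a finite problem. Let $\mathcal S$ consist of the $19$ sporadic groups other than the Mathieu groups, $J_1$ and $HS$, together with
$$U_4(3),\quad U_6(2),\quad O_7(3),\quad O_8^+(2),\quad G_2(4),\quad F_4(2),\quad {}^2E_6(2).$$

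**THEOREM F.** *Conjecture A is true if and only if no irreducible character satisfies $(*)$ in any of the finitely many groups $G$ such that $|\mathbf Z(G)|$ divides $6$ and $S\le G/\mathbf Z(G)\le\operatorname{Aut}(S)$ for some $S\in\mathcal S$.*

We have not inspected these tables, so we do not claim Conjecture A in case $(*)$. In particular, the prediction in [HNT] that $4$ divides $\chi(1)$ when $\mathbb Q(\chi)=\mathbb Q(\sqrt d)$, with $d\ne\pm2$ even and square-free, is only reduced to this inspection.

Theorems D and E are proved in Sections 2 and 3, and the other results in Section 4.

## 2. Theorem D

Write $\operatorname{Gal}(\mathbb Q^{ab}/\mathbb Q)=\mathbb Z_2^\times\times\mathcal G'$. The first factor fixes the roots of unity of odd order, and the second fixes those of $2$-power order. Let $\kappa$ be the projection onto the first factor, and put $U_j=1+2^j\mathbb Z_2$. For $j\ge1$, a character has level at most $j$ exactly when $U_j$ fixes it. Generation of Galois groups is meant topologically.

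For a closed pro-$2$ subgroup $\mathcal T$, let $f_{\mathcal T}(j)$ be the order of its image in $(\mathbb Z/2^j)^\times$. Call $(\chi,\mathcal T)$ a *bad pair* if $\chi$ is irreducible, $\mathcal T$ fixes $\chi$, and
$$f_{\mathcal T}(\operatorname{lev}\chi)>\chi(1)_2 .$$
Conjecture A fails for $\chi$ exactly when $\chi$ belongs to a bad pair.

**Lemma 2.1.** *If $\chi\in\operatorname{Irr}(G)$ belongs to a bad pair, then $G$ is not solvable, $\chi(1)$ is even, and $\operatorname{lev}\chi\ge3$.*

*Proof.* Conjecture A holds for solvable groups by [Cr, Theorem 0.1], and in odd degree by [NT, Theorem A1]. Hence $f_{\mathcal T}(\operatorname{lev}\chi)\ge4$. ∎

**Lemma 2.2.** *Let $\chi\in\operatorname{Irr}(G)$ have level $a\ge3$ and restrict irreducibly to $N\trianglelefteq G$. Then $\chi_{N\langle g\rangle}$ has level $a$ for some $2$-element $g$.*

*Proof.* Choose $\sigma\in U_{a-1}$ and $x\in G$ with $\chi(x)^\sigma\ne\chi(x)$, and let $g=x_2$. If $\sigma$ fixed $\chi_{N\langle g\rangle}$, it would multiply $\chi_{N\langle x\rangle}$ by a linear character of odd order. That character would be trivial, since $\sigma$ acts with $2$-power order. ∎

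The first paragraph of the next proof is Cram's argument [Cr, Lemma 1.1].

**Lemma 2.3.** *Let $(\chi,\mathcal T)$ be a bad pair for $G$, and let $N\trianglelefteq G$. If $\chi_N$ is neither irreducible nor a multiple of a linear character, then there is a bad pair of smaller degree and of level at least $\operatorname{lev}\chi$.*

*Proof.* Let $\theta\in\operatorname{Irr}(N)$ lie under $\chi$. The actions of $\mathcal T$ and $G$ on the $G$-orbit of $\theta$ commute, so $|\mathcal T:\mathcal T_\theta|$ divides $|G:G_\theta|$. The Clifford correspondent $\psi$ of $\chi$ is fixed by $\mathcal T_\theta$, and $\operatorname{lev}\psi\ge\operatorname{lev}\chi$. Thus $(\psi,\mathcal T_\theta)$ is bad, and we may assume that $\theta$ is $G$-invariant.

After passing to a finite central extension of $G$, we have $\chi=\alpha\beta$, where $\alpha$ extends $\theta$ and $\beta\in\operatorname{Irr}(G/N)$. Both factors are non-linear. By Gallagher's theorem, there is a $1$-cocycle $\gamma\mapsto\mu_\gamma$ from $\mathcal T$ to the group of linear characters of $G$ such that
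$$\alpha^\gamma=\alpha\mu_\gamma,\qquad \beta^\gamma=\beta\mu_\gamma^{-1}.$$
Replacing $(\alpha,\beta)$ by $(\alpha\lambda^{-1},\beta\lambda)$, with $\lambda$ linear, changes this cocycle by a coboundary. As $\mathcal T$ is pro-$2$, we may assume that every $\mu_\gamma$ has $2$-power order.

Taking determinants shows that both $\alpha(1)$ and $\beta(1)$ kill the class of the cocycle. If one of them is odd, we can therefore make both factors invariant under $\mathcal T'=\mathcal T$.

Suppose that both degrees are even. Given one $\gamma$ with $\kappa(\gamma)\neq1$, we can arrange that $\mu_\gamma=1$, by solving $\lambda^{\kappa(\gamma)-1}=\mu_\gamma$ on a further central extension. If $\kappa(\mathcal T)=\langle\kappa(\gamma)\rangle$, do this and put $\mathcal T'=\langle\gamma\rangle$. Otherwise $\kappa(\mathcal T)=\langle\kappa(\epsilon),\kappa(\tau)\rangle$ with $\kappa(\epsilon)=-1$, and we arrange that $\mu_\epsilon=1$. Then $\mu_\tau$ is $\epsilon$-invariant, so $\mu_\tau^2=1$, and $\mathcal T'=\langle\epsilon,\tau^2\rangle$ fixes both factors.

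In all cases $|\kappa(\mathcal T):\kappa(\mathcal T')|$ divides both $\alpha(1)$ and $\beta(1)$. One of the factors has level at least $\operatorname{lev}\chi$, and it forms a bad pair with $\mathcal T'$. ∎

*Proof of Theorem D.* Among the bad pairs of level at least $a$, choose one with $\chi(1)$ minimal and then $|G|$ minimal. Then $\chi$ is faithful. Let $N$ be a minimal non-central normal subgroup. By Lemmas 2.3 and 2.2, $\chi_N$ is irreducible and $G=N\langle g\rangle$ for a $2$-element $g$. By Lemma 2.1, $N$ is not solvable. So it is a central product of quasi-simple groups $N_1,\dots,N_k$, permuted cyclically by $g$.

Inflate $\chi$ to $(N_1\times\dots\times N_k)\rtimes\langle g\rangle$, allowing $g$ to have larger $2$-power order. Let $\theta_1\in\operatorname{Irr}(N_1)$ lie under $\chi$, and let $\psi$ extend $\theta_1$ to $N_1\rtimes\langle g^k\rangle$. The character tensor induced from $\psi$ extends $\chi_N$. After multiplying $\psi$ by a linear character, we may assume that it equals $\chi$. Then $\operatorname{lev}\psi\ge\operatorname{lev}\chi$.

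The values of $\psi$ on $N_1g^k$ are values of $\chi$ on $N_1g$, and they are not all zero. Since $\mathcal T$ fixes these values and $\theta_1$, it fixes $\psi$. So $(\psi,\mathcal T)$ is bad, and $k=1$ by minimality. ∎

## 3. Theorem E

From now on, $(\chi,\mathcal T)$ is a bad pair of level $a$ for $G=N\langle g\rangle$, where $N\trianglelefteq G$ is quasi-simple, $g$ is a $2$-element, and $\theta=\chi_N$ is irreducible. No minimality is assumed.

Put $f=f_{\mathcal T}$ and $\iota=f(2)\in\{1,2\}$. Since $f(a)\ge4$, we have $\kappa(\mathcal T)\cap U_2=U_c$ with $2\le c<a$, and
$$f(j)=\iota\,2^{\max(j-c,\,0)}\qquad(j\ge2).$$
Fix $\tau=\sigma\rho\in\mathcal T$, where $\sigma$ generates $U_c$ and $\rho\in\mathcal G'$. A root of unity fixed by $\tau$ is fixed by both $\sigma$ and $\rho$. In particular, if $g$ induces an inner automorphism of $N$, then $a=\operatorname{lev}\theta$.

Let $h$ be an automorphism of $N$ of $2$-power order fixing $\theta$. An *$h$-extension* is an extension of $\theta$ to the semidirect product of $N$ with a cyclic $2$-group whose generator, also written $h$, acts as $h$. Any two differ by a $2$-power root of unity at $h$. So if $\rho$ fixes one of them, it fixes all of them.

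**Lemma 3.1.** *Let $\sigma_1\rho_1\in\mathcal T$, where $\rho_1\in\mathcal G'$ and $\sigma_1$ generates $U_j$ with $2\le j<a$. If $\sigma_1$ fixes $\theta$, then $\chi^{\sigma_1}=\chi\mu$ and $\chi^{\rho_1}=\chi\mu^{-1}$ for a $\mathcal T$-invariant $\mu\in\operatorname{Irr}(G/N)$ of order $2^{a-j}$.*

*Proof.* Gallagher's theorem gives a unique $\mu$ with $\chi^{\sigma_1}=\chi\mu$. By uniqueness $\mu$ is fixed by $\mathcal T$, hence by $\sigma_1$ and $\rho_1$. So $o(\mu)$ is the length of the $U_j$-orbit of $\chi$. ∎

**Lemma 3.2.** *Suppose that $\sigma$ fixes $\theta$.*

(a) *We have $\iota=2$, $a=c+1$ and $\theta(1)\equiv2\pmod4$. No $g$-extension is $\rho$-invariant.*

(b) *There is a homomorphism $\delta:\operatorname{Out}(N)_\theta\to\{\pm1\}$ with the following property: if $\chi'$ is an $h$-extension with $\det\chi'(h)=\pm1$, then $\chi'^{\,\sigma}=\delta(h)\chi'$ on $Nh$. Moreover, $\delta(g)=-1$.*

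*Proof.* (a) Write $\chi^\sigma=\chi\mu$. Since $\det\chi$ is fixed by $\tau$, it is fixed by $\sigma$. Hence $o(\mu)=2^{a-c}$ divides $\chi(1)$. As the pair is bad, $\iota=2$. The $\mathcal T$-invariant character $\mu$ therefore has order $2$, and (a) follows.

(b) Let $\mathcal A$ be the $\mathbb Q(\theta)$-span of the image of $N$ in a representation affording $\theta$. By the Skolem–Noether theorem, $h$ is induced by some $X_h\in\mathcal A$, unique up to $\mathbb Q(\theta)^\times$. As $\theta(1)$ is even and $N$ is perfect, $h\mapsto\det X_h$ defines a homomorphism from $\operatorname{Out}(N)_\theta$ to $\mathbb Q(\theta)^\times$ modulo squares. Put $\delta(h)=(\sqrt{\det X_h})^{\sigma-1}$.

In the extension $\chi'$, the element $h$ acts as $\alpha X_h$ for a scalar $\alpha$. So $\sigma$ multiplies the values on $Nh$ by $\alpha^{\sigma-1}$, a root of unity of $2$-power order. Now $\alpha^{\theta(1)}\det X_h=\pm1$, the integer $\theta(1)/2$ is odd, and $\sigma$ fixes $\sqrt{-1}$. Thus $\alpha^{\sigma-1}=\delta(h)$. This applies to $\chi$ itself, because $\iota=2$ forces $\det\chi(g)=\pm1$. ∎

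For a set of primes $\pi$, let $1_\pi$ be the characteristic function of the $\pi$-elements.

**Lemma 3.3.** *Let $2\in\pi$ and $\mu\in\operatorname{Irr}(G/N)$, and suppose that $\chi\mu=\chi$ on $\pi$-elements. Then $[\theta1_\pi,\eta]\in o(\mu)\mathbb Z_{(2)}$ for every $G$-invariant $\eta\in\mathbb Z_{(2)}\operatorname{Irr}(N)$.*

*Proof.* By Brauer's characterization of characters, $1_\pi\in\mathbb Z_{(2)}\operatorname{Irr}(G)$. As $G/N$ is cyclic, $\eta$ is the restriction of some $\hat\eta\in\mathbb Z_{(2)}\operatorname{Irr}(G)$. Then
$$[\theta1_\pi,\eta]=\sum_{\nu\in\operatorname{Irr}(G/N)}[\chi1_\pi,\hat\eta\nu].$$
The terms lie in $\mathbb Z_{(2)}$ and are constant on the cosets of $\langle\mu\rangle$. ∎

For the rest of this section, $N$ is as in Theorem E. By Lemma 2.2, it suffices to derive a contradiction. After inflation we may assume that $N=\mathbf H^F$, where $F$ defines a structure over $\mathbb F_q$, of characteristic $r$. We write $L=\mathbf L^F$ for groups of rational points and use stars for dual groups. Let $\theta$ lie in the rational Lusztig series $\mathcal E(N,s)$.

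We use the following facts. The first three can be found in [GM, Chapters 2 and 3].

**(L1)** If $\varphi\in\mathcal E(L,s)$, then the $r'$-part of $|s^{L^*}|$ divides $\varphi(1)$, and $\mathbf Z(\mathbf L)^F$ acts through the torus character $\hat s$ dual to $s$. A Galois automorphism raising the $|L|$-th roots of unity to the $k$-th power maps $\mathcal E(L,s)$ to $\mathcal E(L,s^k)$.

**(L2)** Lusztig induction and restriction respect series and commute with Galois automorphisms. If an $F$-stable Levi subgroup $\mathbf M^*$ contains $\mathbf C_{\mathbf L^*}(s)$, then $\pm R_M^L$ is a bijection $\mathcal E(M,s)\to\mathcal E(L,s)$. If $\mathbf M$ contains the connected centralizer of the semisimple part of $x\in L$, then $\varphi(x)={}^*R_M^L\varphi(x)$.

**(L3)** Let $W$ be the Weyl group and put $R_w=R_{T_w}^N(1)$. The regular character of $N$ is $|W|^{-1}\sum_wR_w(1)\sum_{\lambda}R_{T_w}^N(\lambda)$.

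**(L4)** Let $\mathbf H\to\tilde{\mathbf H}$ be a regular embedding. Restriction from $\tilde N$ to $N$ is multiplicity free, and the characters of $\tilde N/N$ are the $\hat z$ with $z\in\mathbf Z(\tilde N^*)$. There is a Jordan decomposition $\tilde\theta\leftrightarrow(\tilde s,\psi)$ under which $\tilde\theta\hat z\leftrightarrow(\tilde sz,\psi)$ and $\tilde\theta^\gamma\leftrightarrow(\tilde s^k,\psi^\gamma)$, for a Galois automorphism $\gamma$ with exponent $k$ as in (L1) [SV].

**(L5)** Unipotent characters have values in $\mathbb Q_{60}$, apart from some in types $E_7$ and $E_8$. These have field $\mathbb Q(\sqrt{\pm q})$, and twice their degree is divisible by $q^{11}$ [Ge].

We fix $\tilde\theta\in\mathcal E(\tilde N,\tilde s)$ over $\theta$, with $\tilde s$ mapping to $s$.

**Theorem 3.4.** *The characteristic $r$ is odd.*

*Proof.* Suppose that $r=2$. If $\sigma$ moves $\tilde\theta$, then by (L4) and (L5) the type is $E_7$ or $E_8$, $q$ is not a square, $\operatorname{lev}\theta\le3$, and $4$ divides $\theta(1)$. Then $|\operatorname{Out}(N)|$ is odd, so $a\le 3$ and the pair is not bad. Hence $\sigma$ fixes $\tilde\theta$. It also fixes $\theta$, since $\tilde\theta_N$ has an odd number of constituents.

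By Lemma 3.2, $\theta(1)/2$ is odd and $|\operatorname{Out}(N)|$ is even. In particular, if $q=2$ then the type is $A$, $D$ or $E_6$. As $\rho$ fixes the values of $\chi$ on $2$-elements, Lemma 3.3 shows that $[\theta1_{\{2\}},\eta]$ is even for every $G$-invariant $\eta\in\mathbb Z_{(2)}\operatorname{Irr}(N)$. We test this with
$$\eta=\tfrac12\big(|N|_{2'}\,\mathrm{St}-\Delta\big),\qquad \Delta=\frac1{|W|}\sum_w|T_w|R_w,$$
which is invariant under all automorphisms of $N$.

Let $E$ be the reflection representation of $W$. Expanding the determinant that gives $|T_w|$, we get $\Delta=\sum_{j\ge0}\pm q^jD_j$. Here $D_j$ is the Alvis–Curtis dual of the almost character of $\Lambda^jE$, and $D_0=\mathrm{St}$.

By [L84, Chapter 4], the denominators in $D_j$ divide the order of the group attached to the family of $\Lambda^jE$. The $2$-part of this order is always at most $8$, and is at most $2$ in the classical types and in $E_6$. For $j=1$ it is at most $2$, and it is $1$ in the simply laced types. Hence $q^jD_j\in2\mathbb Z_{(2)}\operatorname{Irr}(N)$ for all $j\ge1$, and so $\eta\in\mathbb Z_{(2)}\operatorname{Irr}(N)$.

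Finally, $\Delta1_{\{2\}}=|W|^{-1}\sum_{w,\lambda}R^N_{T_w}(\lambda)$ is a combination of semisimple characters. These have odd degree, so $[\theta1_{\{2\}},\Delta]=0$. Therefore $[\theta1_{\{2\}},\eta]=\theta(1)/2$ is odd, a contradiction. ∎

Next we bound the level of a character in terms of its series, with no assumption on the centre.

**Proposition 3.5.** *Let $\mathbf L$ be connected reductive in odd characteristic, with simply connected derived subgroup, and let $\varphi\in\mathcal E(L,s)$. If $K\geq 4$ is a power of $2$ with $s_2^K=1$, then $2^{\operatorname{lev}\varphi}\le K$.*

*Proof.* Let $x\in L$ and $v=x_2$. We must show that $\varphi(xv^K)=\varphi(x)$. By (L2) and induction on $\dim\mathbf L$, we may assume that $s_2$ is quasi-isolated in $\mathbf L^*$ and that $v$ is isolated in $\mathbf L$.

The classification in [B] gives the following for a simple simply connected group $\mathbf K$.

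- An isolated $2$-element of $\mathbf K$ is central in type $A$, and otherwise has order dividing $4$. In type $D_n$, its image in $\mathrm{SO}_{2n}$ has order at most $2$.
- In types $B$, $C$, $D$ and $E_7$, let the rational weight $\xi$ represent a quasi-isolated $2$-element of $\mathbf K^*$. Then $4\xi$ lies in the root lattice, except that in type $D_n$ with $n$ odd it need only be a weight of $\mathrm{SO}_{2n}$.

For the second statement, note that the elements of order $4$ are given by $4\xi=(2^m,1^{n-2m},0^m)$ in the classical types, and by $4\xi=\varpi_4$ or $\varpi_1+\varpi_6$ in $E_7$.

Write $v=z_0v_0$ with $2$-elements $z_0\in\mathbf Z(\mathbf L)$ and $v_0\in[\mathbf L,\mathbf L]$. Take $v_0$ trivial in the factors of type $A$. Along any other $F$-orbit of simple factors, take its components of the form $v_1,F(v_1),\dots,F^{m-1}(v_1)$. Then $v^K=z_0^K$.

The central $2$-element $u=z_0^{-1}F(z_0)=v_0F(v_0)^{-1}$ has components $v_1F^m(v_1)^{-1}$ or $1$. In type $D_n$ with $n$ odd, such a component is trivial in $\mathrm{SO}_{2n}$, because the two eigenspaces of $v_1$ have different dimensions and $F^m$ preserves these dimensions.

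Let $\mathbf T$ be an $F$-stable maximal torus dual to one containing $s$, and represent $s_2$ by $\xi\in X(\mathbf T)\otimes\mathbb Q$. By the definition of duality, $\hat s_2$ takes the value $\exp(2\pi i\langle\xi,(F-1)y\rangle)$ at the element of $T$ represented by $y\in Y(\mathbf T)\otimes\mathbb Q$. So $\hat s(z_0^K)=1$ if the weight $K\xi$ is trivial on $u$. The two facts above show that it is, and (L1) completes the proof. ∎

Put $t=s_2$ and $o(t)=2^e$. By (L1), every power of $t$ given by an element of $\mathcal T$ is $N^*$-conjugate to $t$. Hence
$$f(e)\ \text{ divides }\ |t^{N^*}|_2,\ \text{ which divides }\ \theta(1). \tag{3.1}$$
The action on semisimple labels is also the starting point for $\mathrm{GL}_n(q)$ in [HNT].

**Lemma 3.6.** *In types $E_6$ and $E_8$, $|t^{N^*}|$ is divisible by $|W:W(t)|_2$, where $W(t)$ is the Weyl group of $\mathbf C_{\mathbf H^*}(t)$.*

*Proof.* This centralizer is connected, and its order polynomial divides that of $\mathbf H^*$. Count the cyclotomic factors $\Phi_{2^i}$ with $i\ge0$, each of which is even at $q$. If $l$ is the rank, the order formulas give $l+\nu_2(|W|)$ such factors for $\mathbf H^*$, and at most $l+\nu_2(|W(t)|)$ for the centralizer. ∎

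**Theorem 3.7.** *Every $\gamma\in\mathcal T$ satisfies $\kappa(\gamma)\equiv\pm1\pmod{2^e}$.*

*Proof.* Suppose not. Then $e\ge3$, and there is a square $\tau_1=\sigma_1\rho_1$ in $\mathcal T$, with $\rho_1\in\mathcal G'$, such that $\sigma_1$ generates $U_e$. Thus $c\le e$, and $e<a$ by (3.1). If $e\ge c+2$, we choose $\tau_1$ to be a fourth power. By Proposition 3.5 and Lemma 3.1,
$$\chi^{\rho_1}=\chi\mu^{-1},\qquad f(a)=f(e)\,o(\mu).$$

Let $\pi=\{2,r\}$ and $m=|t^{N^*}|_2$. Put $\eta=m^{-1}\sum\varphi(1)\varphi$, where $\varphi$ runs over the series whose label has $2$-part conjugate to $t$. By (L1), $\eta$ is a character, and it is $G$-invariant. By (L3), it is a combination of sums $\sum_\nu R_T^N(\lambda\nu)$, where $\nu$ runs over the characters of $T$ of odd order. So $\eta$ vanishes off the $\pi$-elements, and
$$[\theta1_\pi,\eta]=\theta(1)/m.$$
If $\rho_1$ fixes the values of $\chi$ on $\pi$-elements, Lemma 3.3 and (3.1) now show that $f(a)$ divides $\theta(1)$, a contradiction.

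For $r=3$ this condition holds, since the square $\rho_1$ fixes the $3$-power roots of unity. Suppose that $r\ge5$, excluding type $E_8$ with $r=5$. Consider a $\pi$-element $vy$, with $2$-part $v$ and $r$-part $y$. The action of $v$ on $N$ comes from a bijective endomorphism $\phi$ of $\mathbf H$ commuting with $F$. The group $\langle\phi,F\rangle$ is generated by a Frobenius endomorphism $F_1$ and an algebraic automorphism $v_1$ of $2$-power order. So $\mathbf C_N(v)=\mathbf C^{F_1}$, where $\mathbf C=\mathbf C_{\mathbf H}(v_1)$ is connected reductive by Steinberg's theorem, and $r$ is good for $\mathbf C$.

In good characteristic, a unipotent element of a finite reductive group is conjugate to its $k^2$-th power whenever $r\nmid k$ [TZ]. Thus $\rho_1$ fixes $\chi(vy)$, as required.

Finally, consider type $E_8$ with $r=5$. Fourth powers in $\mathcal T$ fix the $5$-power roots of unity. So we may assume that $e\le c+1$, whence $f(e)\le4$. Applying Lemma 3.3 to $\mu^2$ gives $o(\mu)\le2\theta(1)_2/m$. As $o(t)\ge8$, the element $t$ is not isolated, so $W(t)$ lies in a proper parabolic subgroup. Then $m\ge16$ by Lemma 3.6, and again $f(a)\le\theta(1)_2$. ∎

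It follows that $e\le c$. So $\sigma$ fixes $\theta$ by Proposition 3.5, and Lemma 3.2 applies from now on. In particular $\theta(1)\equiv2\pmod4$ and $f(a)=4$. Also, $t$ is inverted by some $w\in N^*$.

**Theorem 3.8.** *The prime power $q$ is not a square.*

*Proof.* Suppose that it is, so that $q\equiv1\pmod8$. Let $B=UT$ be a Borel subgroup of $N$. We may assume that $g$ normalizes $B$ and $\mathbf N_N(\mathbf T)$. Put $\mathcal N=\mathbf N_N(\mathbf T)\langle g\rangle$, and let $V$ afford $\chi$.

Let $1\ne\xi\in\operatorname{Irr}(U)$. By the Glauberman correspondence, the stabilizer of $\xi$ in $\mathbf O_2(T)$ centralizes a non-trivial element of $U$. So it lies in the kernel of a root. The image of $T$ under a root has order divisible by $(q-1)/2$. Hence the $\mathbf O_2(T)$-orbit of $\xi$ has length divisible by $4$, and $\dim V^U\equiv2\pmod4$.

The weights of $T$ on $V^U$ form a single orbit $\mathcal O$ under $\mathbf N_N(\mathbf T)$. Fix $\lambda\in\mathcal O$, and let $e_\lambda\in\mathbb CB$ be the corresponding idempotent. Then
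$$|\mathcal O|\dim e_\lambda V\equiv2\pmod4,\qquad |\mathcal T:\mathcal T_\lambda|\ \text{ divides }\ |\mathcal O|. \tag{3.2}$$

We describe $\mathcal H=e_\lambda\mathbb Q(\lambda)Ge_\lambda$ using [HL]. For $n\in\mathcal N$, put
$$A_n=|U:U\cap U^n|^{1/2}\,e_Une_U,$$
where $e_U$ is the averaging idempotent of $U$. This lies in $\mathbb QG$ because $q$ is a square. Let $\Phi_\lambda$ be the system of roots whose reflections fix $\lambda$ and have parameter different from $1$, and let $W^\circ$ be its Weyl group.

We have $A_nA_{n'}=A_{nn'}$ when lengths add. We also have $A_{n^{-1}}A_ne_{\lambda'}=e_{\lambda'}$ when $n$ represents the reflection in a simple root outside $\Phi_{\lambda'}$. Let $\Omega\le\mathcal N$ be the stabilizer of $\lambda$ and $\Phi_\lambda^+$. Induction on length gives $A_nA_{n'}e_\lambda=A_{nn'}e_\lambda$ for $n,n'\in\mathcal N_\lambda$, provided one of them lies in $\Omega$. The group $\Omega$ is solvable, since the $R$-group $(\Omega\cap N)/T$ is abelian.

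The elements $A_ne_\lambda$ with $n$ lying over $W^\circ$ span an Iwahori–Hecke algebra of $W^\circ$ [HL, Theorem 4.14]. Each standard generator is the unique multiple of the relevant $A_ne_\lambda$ with eigenvalues $-1$ and $p_i$, where $p_i>1$ is a power of $q$. By uniqueness, these generators lie in $\mathcal H$ and are permuted by $\Omega$.

The $\mathbb Q$-algebra they generate is $\Omega$-equivariantly isomorphic to $\mathbb QW^\circ$. Indeed, on a component with equal parameters we use Lusztig's canonical isomorphism [L81], which is rational because the parameter is a square. A component with unequal parameters has no non-trivial diagram automorphism preserving them, so it suffices that both algebras are split [GP, Theorem 9.3.5]. We then transport these isomorphisms along the $\Omega$-orbits of components.

We obtain a surjection $\mathbb Q(\lambda)[W^\circ\rtimes\Omega]\to\mathcal H$. So $e_\lambda V$ affords an irreducible character $\psi$ of $W^\circ\rtimes\Omega$ with $\mathbb Q(\lambda,\psi)=\mathbb Q(\lambda,\chi)$. As $\sigma$ fixes $\lambda$ but not $\chi$, we have $\operatorname{lev}\psi\ge a$. By (3.2), $(\psi,\mathcal T_\lambda)$ is bad.

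In type $G_2$ the group $W^\circ\rtimes\Omega$ is solvable, contrary to Lemma 2.1. In the other types $\Omega$ preserves root lengths. Then every $\varphi\in\operatorname{Irr}(W^\circ)$ has a rational extension $\hat\varphi$ to its stabilizer. For irreducible root systems this holds because the extended groups are $W^\circ$, $W^\circ\times C_2$, $W(B_n)$ or $W(F_4)$, and the general case follows by tensor induction. So $\psi$ is induced from $\hat\varphi\beta$ for some $\varphi$ and some $\beta\in\operatorname{Irr}(\Omega_\varphi)$, with $\mathbb Q(\beta)=\mathbb Q(\psi)$. Then $(\beta,\mathcal T_\lambda)$ is bad, again contrary to Lemma 2.1. ∎

Only diagonal and graph automorphisms remain. Put $\tilde t=\tilde s_2$.

**Lemma 3.9.** *Suppose that $d\in\tilde N$ fixes $\theta$ and $\delta(d)=-1$. Then $t^2\ne1$, and there is a central involution $z$ of $[\tilde{\mathbf H}^*,\tilde{\mathbf H}^*]$ such that $\tilde tz$ is not conjugate to $\tilde t$. Moreover, $g$ is not induced by $d$.*

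*Proof.* We may assume that $d$ is a $2$-element. Let $\chi_0$ be the unique constituent of $\tilde\theta_{N\langle d\rangle}$ over $\theta$. If a Galois automorphism $\gamma$ fixes $\theta$, then it multiplies $\tilde\theta$ by some $\hat z$. Write $z_\gamma$ for the $2$-part of this $z$. Then $\chi_0^\gamma=\chi_0\hat z_\gamma$, and $\tilde t^{\kappa(\gamma)}$ is conjugate to $\tilde tz_\gamma$. By (L4) and (L5), we can take $z_\sigma=\tilde t^{\kappa(\sigma)-1}$.

Choose $\epsilon\in\mathcal T$ with $\kappa(\epsilon)\equiv3\pmod4$. Write $\kappa(\sigma)-1=j(\kappa(\epsilon)-1)$, so that $\nu_2(j)=c-1\geq1$. Rescale $\chi_0$ at $d$ by a $2$-power root of unity $\zeta$ with $\zeta^{\kappa(\epsilon)-1}\hat z_\epsilon(d)=1$. The resulting $d$-extension is $\epsilon$-invariant, so its determinant at $d$ is $\pm1$. Hence
$$-1=\delta(d)=\zeta^{\kappa(\sigma)-1}\hat z_\sigma(d)=\hat z(d),\qquad\text{where } z=z_\sigma z_\epsilon^{-j}.$$

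Now $z=u^j$, where $u=\tilde t^{\kappa(\epsilon)-1}z_\epsilon^{-1}$. We can write $u=\tilde t^{-1}\tilde t'$ for a conjugate $\tilde t'$ of $\tilde t$ commuting with $\tilde t$. So $u$ is a commutator and $u^{o(t)}=1$. As $o(t)$ divides $2j$ and $z\ne1$, we see that $z$ is an involution and $t^2\ne1$.

Inside $\mathbf Z(\tilde N^*)$, let $A$ be the stabilizer of the class of $\tilde t$, and let $A_0\le A$ be the Sylow $2$-subgroup of the stabilizer of $\tilde\theta$. The class of $\tilde t$ has size $|A|\,|t^{N^*}|$, while $\tilde\theta(1)_2=2|A_0|$. Since $|t^{N^*}|$ is even by (3.1), (L1) gives $A=A_0$. So the characters attached to $A$ are trivial on $\tilde N_\theta$, and in particular at $d$.

Therefore $z\notin A$. Also $z_\rho\in A$, so $\chi_0$ is $\rho$-invariant. The last assertion now follows from Lemma 3.2(a). ∎

**Lemma 3.10.** *Suppose that the standard graph involution $\gamma$ of $\mathbf H$ commutes with $F$ and fixes $\theta$. For a $2$-element $v\in N\gamma$, put $\mathbf S_v=\mathbf Z(\mathbf C_{\mathbf H}(v))^\circ$ and $\mathbf L_v=\mathbf C_{\mathbf H}(\mathbf S_v)$. Assume, for every such $v$, that $v^{2^c}$ lies in the kernel of each $\varphi\in\operatorname{Irr}(L_v)$ whose label is geometrically conjugate to $s$ and which lies over the central character of $\theta$. Then $\delta(\gamma)=1$.*

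*Proof.* Let $\chi'$ extend $\theta$ to $N\rtimes\langle\gamma\rangle$, and let $x\in N\gamma$ have $2$-part $v$. The group $\mathbf C_{\mathbf H}(v)$ is connected and lies in $\mathbf L_v$. A generic cocharacter of $\mathbf S_v$ defines a $v$-stable parabolic subgroup with Levi complement $\mathbf L_v$. So Lusztig restriction to $L_v\langle v\rangle$ is defined. By the character formula [DM94, Proposition 2.6], it preserves the values of $\chi'$ at $x$ and at $xv^{2^c}$.

Every character of $L_v$ paired with $\theta$ in an individual cohomology group is one of the characters $\varphi$ in the statement. This follows from transitivity of Deligne–Lusztig varieties and [DL, Theorem 6.2]. So $v^{2^c}$ acts trivially on the multiplicity spaces, and $\chi'(xv^{2^c})=\chi'(x)$. Thus $\sigma$ fixes $\chi'$. ∎

**Lemma 3.11.** *Suppose that $N=\mathrm{Spin}_{2n}^\pm(q)$ with $n\ge4$. Then $\theta$ is a character of $\Omega^\pm_{2n}(q)$, and $t$ lifts to a $2$-element $\dot t\in\mathrm{SO}_{2n}^\pm(q)$ with $\dot t^{\,2^c}=1$. If $t^2\ne1$, then exactly two eigenvalues of $\dot t$, counted with multiplicity, differ from $\pm1$.*

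*Proof.* The kernel of $N\to\Omega_{2n}^\pm(q)$ is the centre of an extraspecial subgroup $2^{1+4}$ of $\mathrm{Spin}_5(q)$. As $4\nmid\theta(1)$, it lies in $\ker\theta$. So $\theta$ lies under a character of $\mathrm{SO}^\pm_{2n}(q)$, whose label provides $\dot t$. If $t^2=1$, then $\dot t^{\,4}=1$.

Suppose that $t^2\ne1$. By (3.1), the class size of $\dot t$ has $2$-part at most $4$, and at most $2$ unless $\dot t$ is conjugate to $-\dot t$. Write the natural module as $V_+\perp V_-\perp V'$, where $V_\pm$ are the $\pm1$-eigenspaces and $\dim V'=2l>0$.

The centralizer of $\dot t$ in $\mathrm O(V')$ lies in a product of groups $\mathrm{GL}^\pm_{m}(q)$ whose ranks add up to $l$. The index of $\mathrm{GL}_m^\pm(q)$ in the corresponding orthogonal group is divisible by $\prod_{i=0}^{m-1}(q^i+(\pm1)^i)$. So this centralizer has index divisible by $2^l$.

If $V'$ were the whole space, the class size of $\dot t$ would be divisible by $2^{n-1}\ge8$. Hence $\dot t$ has an eigenvalue $\pm1$. This gives $\dot t^{\,2^c}=1$, and shows that the class of $\dot t$ is a class of the full orthogonal group. Its size is therefore divisible by $2^l$. If $\dot t$ is conjugate to $-\dot t$, then $V_+$ and $V_-$ can be interchanged, and the size is divisible by $2^{l+1}$. In both cases $l=1$. ∎

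*Proof of Theorem E.* We know that $q$ is odd and not a square, and that $\delta(g)=-1$. By Lemma 3.9, $g$ is not inner-diagonal.

Suppose first that $N=G_2(q)$ with $r=3$. Then $g$ is congruent to the Ree involution $\gamma$ modulo inner automorphisms. By Lang's theorem, the square of an element of $N\gamma$ is conjugate in $\mathbf H$ to an element of ${}^2G_2(q)$. So the $2$-elements of $N\gamma$ have order at most $4$. This gives $\delta(\gamma)=1$, a contradiction.

Thus $g$ induces an algebraic automorphism of graph type, and $\mathbf H$ has type $A_{n-1}$ with $n\ge3$, $D_n$ with $n\ge4$, or $E_6$. In type $D_4$ we use the quotient $\mathrm{SO}_8$ preserved by $g$.

*Step 1. We have $t^2\ne1$. In type $A$, $\mathbf C_{\mathbf H^*}(t)$ is a Levi subgroup. In type $D$, the elements $\dot t$ and $-\dot t$ have different characteristic polynomials.*

In type $A$ we use generalized Gelfand–Graev characters, as is done in [CS] and [SFT]. By [Kaw], $\tilde\theta$ has multiplicity one in such a character. It is induced from an irreducible character $\xi$ of an $r$-subgroup, canonically attached to a rational nilpotent element and an associated cocharacter. Take this element to be the regular nilpotent element given by an $F$-stable pinning of a block diagonal Levi subgroup.

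The automorphisms of graph type that preserve every block and this pinning form a coset of a torus. By Lang's theorem one of them, say $\gamma$, commutes with $F$. It fixes $\xi$. Its square is conjugation by the element $y\in N$ that is $-1$ on the blocks of even size and $1$ on the others.

After conjugating by $\tilde N$, we may assume that $\theta$ is the unique constituent of $\tilde\theta_N$ in $\xi^N$. Then $\gamma$ fixes $\theta$. Regard $\gamma$ as having order $4$. The canonical extension of $\xi$ is $\sigma$-invariant, and exactly one $\gamma$-extension $\chi'$ lies over it. So $\chi'$ is $\sigma$-invariant. As $\gamma^2y$ acts as $\pm1$, we have $\det\chi'(\gamma)=\pm1$. Hence $\delta(\gamma)=1$.

In type $D$, the $\tilde N$-orbits on $\operatorname{Irr}(N)$ have a transversal that is stable under the standard field and graph automorphisms [Sp, Theorem A]. So we may assume that the standard graph involution $\gamma$ fixes $\theta$. Let $v\in N\gamma$ be a $2$-element. Its image in $\mathrm O^\pm_{2n}(q)$ is a commuting product $v_0z_1$, where $v_0^2=1$ and $z_1$ is a rational point of the image of $\mathbf S_v$. Namely, $z_1$ is trivial on the $\pm1$-eigenspaces of $v$ and agrees with $v$ on the other eigenspaces.

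Each $\varphi$ in Lemma 3.10 lies under a character of the corresponding Levi subgroup of $\mathrm{SO}_{2n}^\pm(q)$, whose label has $2$-part geometrically conjugate to $\pm\dot t$. By Lemma 3.11 and (L1), $z_1^{2^c}$ lies in its kernel. So again $\delta(\gamma)=1$.

In both types, $d=g\gamma^{-1}$ is inner-diagonal with $\delta(d)=-1$, so Lemma 3.9 applies and $t^2\neq1$. In type $A$, it says that $\tilde t$ is not conjugate to $-\tilde t$. So $\mathbf C_{\mathbf H^*}(t)$ is connected, and hence is a Levi subgroup. In type $D$, it says that $\mathbf C_{\mathbf H^*}(t)$ has fewer than four components. If $\dot t$ and $-\dot t$ had the same eigenvalues, then both $1$ and $-1$ would occur by Lemma 3.11, and there would be four components.

In type $E_6$ we may assume that $g$ is congruent to the standard involution $\gamma$ modulo inner automorphisms. We claim that, for every $2$-element $v\in N\gamma$, the element $v^4$ is a square in $\mathbf S_v^F$. If $t^2=1$, this claim, (L1) and Lemma 3.10 give $\delta(\gamma)=1$, a contradiction.

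To prove the claim, represent $v$ by a point of the alcove of the twisted affine diagram [Kac, Chapter 8], [DM18]. The vertices give elements of orders $2,4,6,4,2$, with centralizers of types $F_4$, $A_1B_3$, $A_2A_2$, $A_3A_1$, $C_4$. The coset $v\mathbf S_v$ contains the $2$-part of each vertex of the facet of $v$.

If one of these vertices has order $2$ or $6$, then $v^2\in\mathbf S_v^F$. If the facet is a single vertex, then $v^4=1$. The remaining facet is the edge joining the two vertices of order $4$. Here $\dim\mathbf S_v=1$, so $v^2\mathbf S_v$ contains exactly two elements with square $1$. They are the squares of the two vertices, with centralizers of types $D_5T_1$ and $A_5A_1$. Being non-conjugate, both are fixed by $F$. If $y$ is one of them, then $v^2y\in\mathbf S_v^F$ has square $v^4$.

*Step 2. There is a Levi subgroup of even index that is adapted to $g$.*

Let $g^*$ be an automorphism of $\mathbf H^*$ dual to $g$, chosen to commute with $F$ and to fix $s$. Put $\mathbf Y=\mathbf Z(\mathbf C_{\mathbf H^*}(t))^\circ$. Let $\mathbf Y_0$ be the identity component of the fixed points of $g^*$ on $\mathbf Y$, and put $\mathbf M^*=\mathbf C_{\mathbf H^*}(\mathbf Y_0)$. This is an $F$-stable Levi complement of a $g^*$-stable parabolic subgroup, and it contains $\mathbf C_{\mathbf H^*}(t)$.

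Recall that $w\in N^*$ inverts $t$. It commutes with $g^*$ modulo $\mathbf C_{\mathbf H^*}(t)$, so it normalizes $\mathbf Y_0$. We show that it acts non-trivially on $\mathbf Y_0$. Since $w^2\in M^*$, it will follow that $|N^*:M^*|$ is even.

In type $D$, Step 1 shows that $g^*$ fixes $\dot t$ and that $w$ inverts it. Hence $\mathbf Y_0$ contains the image of the torus $\mathrm{SO}(V')$ from Lemma 3.11, and $w$ inverts this torus.

In types $A$ and $E_6$, an automorphism of graph type that normalizes a maximal torus acts on it as an element of $-W$. As $g^*w$ inverts $t$, it therefore inverts $\mathbf Y$. So it suffices to show that $w$ does not centralize $\mathbf Y$. In type $A$ this holds because $\mathbf C_{\mathbf H^*}(\mathbf Y)=\mathbf C_{\mathbf H^*}(t)$.

In type $E_6$, suppose that $w$ centralizes $\mathbf Y$. Then $t$ is a non-central isolated element of the Levi subgroup $\mathbf C_{\mathbf H^*}(\mathbf Y)$. This subgroup is proper since $t^2\neq1$, so it has type $D_4$ or $D_5$. Thus $W(t)$ has type $A_1^4$ or $A_3A_1^2$. Lemma 3.6 and (3.1) then give $4\mid\theta(1)$, which is false.

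*Step 3. The contradiction.*

Let $\mathbf M$ be dual to $\mathbf M^*$. Dualize the action of $g^*$ on the root datum of a maximally split torus of $\mathbf M^*$. This shows that, after multiplying $g$ by an element of $N$ and taking the $2$-part, we may assume that $g$ stabilizes $\mathbf M$, the series $\mathcal E(M,s)$, and a parabolic subgroup $\mathbf P$ with Levi complement $\mathbf M$.

By (L2), $\theta=\pm R_M^N(\theta_M)$ for a unique $\theta_M\in\mathcal E(M,s)$. It is $g$-invariant, and it has odd degree by Step 2. The automorphism $\rho$ sends $s$ to a conjugate with the same $2$-part. The conjugating element centralizes $t$, so it lies in $M^*$. Hence $\rho$ stabilizes $\mathcal E(M,s)$ and fixes $\theta_M$. It then fixes the unique extension $\chi_M$ of $\theta_M$ to $M\rtimes\langle g\rangle$ with determinant $1$ at $g$.

Now $g$ acts on the Deligne–Lusztig variety of $\mathbf P$, and Lefschetz numbers are integers. Tensoring its cohomology with $\chi_M$ over $M$ therefore gives a $\rho$-invariant virtual character of $N\rtimes\langle g\rangle$ that restricts to $\pm\theta$. The multiplicities of the extensions of $\theta$ in it add up to $\pm1$. Since $\rho$ acts with $2$-power order, it fixes one of these extensions. This contradicts Lemma 3.2(a). ∎

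## 4. Theorems B, C and F

We keep the notation from the beginning of Section 3, with $N$ now an arbitrary quasi-simple group, and we assume that $\chi$ is faithful. Put $S=N/\mathbf Z(N)$. Then $S\le G/\mathbf Z(G)\le\operatorname{Aut}(S)$, and $S$ has $2$-power index in $G/\mathbf Z(G)$.

**Lemma 4.1.** *Let $x\in G$ be such that $U_{a-1}$ does not fix $\chi(x)$. Then the order of $x\mathbf Z(G)$ is divisible by $2^a\ell$ for an odd prime $\ell$. If $a\ge c+2$, we can take $\ell\equiv1\pmod4$.*

*Proof.* Clearly $o(x_2)\ge2^a$. If $\langle x_2\rangle\cap\mathbf Z(G)\ne1$, then every constituent of $\chi_{\langle x_2\rangle}$ is faithful. Their $\mathcal T$-orbits then have length divisible by $f(a)$, which is impossible for a bad pair. So $x_2$ keeps its order modulo $\mathbf Z(G)$.

Put $\rho_1=\rho^{2^{a-c-1}}$. Since $\tau$ fixes $\chi$, the automorphism $\rho_1$ moves $\chi(x)$ and fixes the central character of $\chi$. So there is an odd prime $\ell$ such that $x_\ell$ is not central and $\rho_1$ moves some $\ell$-power root of unity. If $a\ge c+2$, then $\rho_1$ is the square of a pro-$2$ element, and this forces $\ell\equiv1\pmod4$. ∎

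**Lemma 4.2.** *We have $S\in\mathcal S$.*

*Proof.* Suppose that $S=\mathrm{Alt}_n$ with $n\ge8$. If $\sigma$ moves $\theta$, then by the classical character formulas $\mathbb Q(\theta)$ is quadratic and $\theta$ is not $\mathrm{Sym}_n$-invariant. So $g$ is inner and $a\le3$. Together with Lemma 3.2, this gives $\theta(1)\equiv2\pmod4$ in all cases.

The faithful characters of $2.\mathrm{Alt}_8$ have degrees divisible by $8$, so $N=\mathrm{Alt}_n$. Then $\theta$ has odd conductor [HNT, Theorem 3.3], and Lemma 3.2 gives $\delta(g)=-1$. But a $\mathrm{Sym}_n$-invariant $\theta$ has a rational extension, so $\delta$ is trivial, a contradiction.

By Lemma 4.1, $G/\mathbf Z(G)$ has an element of order $8\ell$ for an odd prime $\ell$. This excludes the Suzuki and Ree groups: their outer automorphism groups have odd order, and the $2$-elements centralizing a non-trivial element of odd order have order at most $4$. By the element orders in [At], it also excludes $\mathrm{Alt}_n$ for $n\le7$, the Mathieu groups, and
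$$J_1,\ HS,\ L_3(2),\ L_3(4),\ U_4(2),\ S_6(2),\ G_2(3),\ {}^2F_4(2)'.$$
Every remaining quasi-simple group with $S\notin\mathcal S$ is covered by Theorem E. ∎

For the last step we need the following facts from [At].

- If $S\in\mathcal S$, then an element of $\operatorname{Aut}(S)$ of order divisible by $16$ has order $16$, $32$ or $48$.
- Order $48$ occurs only in the Monster and the Baby Monster, where the classes concerned are rational, and among the outer automorphisms of ${}^2E_6(2)$.
- The faithful characters of $2.{}^2E_6(2)$ have degrees divisible by $4$. This already holds for its subgroup $2.U_6(2)$.

**Lemma 4.3.** *We have $a=3$, and $|\mathbf Z(G)|$ divides $6$.*

*Proof.* By Lemmas 4.1 and 4.2 and the first fact, $a\le4$ and $a=c+1$. As $f(a)=2\iota>\chi(1)_2\ge2$, we get $\iota=2$ and $\chi(1)_2=2$. The central character of $\chi$ is faithful and $\mathcal T$-invariant, so $|\mathbf Z(G)|_2\le2$. The odd part of $\mathbf Z(G)$ is cyclic and lies in $N$, so it has order at most $3$.

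Suppose that $a=4$, and choose $x$ as in Lemma 4.1. Then $x\mathbf Z(G)$ has order $48$. If $S$ is the Monster or the Baby Monster, then $x_2^5x_{2'}$ is conjugate to $xz$ for a central $z$ with $z^2=1$. Hence $x_2^{25}x_{2'}$ is conjugate to $x$. Since $25$ generates $U_3$, this contradicts the choice of $x$.

So $S={}^2E_6(2)$ and $g$ is outer. Then $g$ inverts the $3$-part of the Schur multiplier, and $|\mathbf Z(N)|\le2$. By Theorem E we have $N=2.{}^2E_6(2)$. Thus $4$ divides $\chi(1)$, a contradiction. ∎

*Proof of Theorem B.* Suppose that Conjecture A fails for some character. By Theorem D and Lemma 4.3, its level is at most $3$. By Lemma 2.1, its level is exactly $3$ and its degree is even. So the index in Conjecture A equals $4$, and $(*)$ holds. ∎

*Proof of Theorem C.* The inequality is necessary by Theorem B, and sufficient by [HNT, Theorem A]. ∎

*Proof of Theorem F.* A character satisfying $(*)$ violates Conjecture A. Conversely, if the conjecture fails, then Theorem D and Lemmas 4.2 and 4.3 give a counterexample in one of the listed groups. It satisfies $(*)$ by Theorem B. ∎
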